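\documentclass[reqno]{amsart}

\usepackage{amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Burgess' bounds via reduced fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be a non-principal character to a prime modulus $p$. Kerr, Punch and Trudgian recently gave the log-free Burgess bound $\sum_{n\leq N}\chi(n)\ll N^{1-1/r}p^{(r+1)/(4r^2)}$. We give a simpler proof, based on the uniqueness of a fraction in lowest terms. It yields a smaller constant and works for every prime.
\end{abstract}
\maketitle

\section{Introduction and statement of result}
Let $p$ be a prime, let $\chi$ be a non-principal Dirichlet character modulo $p$, and write $S(M,N)=\sum_{M<n\leq M+N}\chi(n)$. For each integer $r\geq 2$, Burgess \cite{Burgess62, Burgess63} showed that
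\begin{equation}\label{burgess}
S(M,N)\ll N^{1-1/r}p^{(r+1)/(4r^2)}\log p.
\end{equation}
The exponent of the logarithm was lowered to $1/(2r)$ by Friedlander and Iwaniec \cite{FI}, to $1/(4r)$ by Kerr, Shparlinski and Yau \cite{KSY}, and to about $0.083/r$ by de la Bret\`eche, Munsch and Tenenbaum \cite{BMT}. For explicit versions of \eqref{burgess}, see Iwaniec and Kowalski \cite{IK}, Booker \cite{Booker}, Trevi\~no \cite{Trevino}, Francis \cite{Francis}, and Punch \cite{Punch}.

Kerr, Punch and Trudgian \cite{KPT} have now removed the logarithm when $M=0$ and $N\leq p^{\frac12+\frac1{4r}}$. They study the number $\nu(x)$ of representations $x\equiv n/a\pmod p$ with $a\leq A$ and $n\leq N$. Their insight is that Burgess' method needs only the moment of $\nu$ of order $2r/(2r-1)$, which, unlike the second moment, carries no logarithm. They estimate this moment by splitting $\nu$ into dyadic level sets and applying a lemma of Bagger et al.\ \cite{Bagger} on congruences with many solutions.

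We instead sort the pairs $(a,n)$ by their greatest common divisor \emph{before} using H\"older's inequality. Pairs with the same greatest common divisor have distinct ratios, so there are no multiplicities to estimate. The function $\nu$, its level sets, and the lemma from \cite{Bagger} all drop out, and no parameters need to be optimised. The one result that we quote is the standard consequence of Weil's bound, which \cite{KPT} also uses.

\begin{theorem}\label{main}
Let $\chi$ be a non-principal character modulo a prime $p$. Let $r\geq 2$, $M\geq 0$ and $N\geq 1$ be integers with $N(M+N)\leq p^{1+\frac1{2r}}$. Then
$$|S(M,N)|\leq c(r)N^{1-1/r}p^{(r+1)/(4r^2)},\qquad\text{where}\quad c(r)=2\zeta(2-1/r)(12r)^{1/r}.$$
\end{theorem}

\begin{remark}
The constant $c(r)$ decreases from $c(2)=25.59\ldots$ to the limit $\pi^2/3$. In particular, the constant $37$ in \cite[Corollary 1.2]{KPT} may be replaced by $26$.
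\end{remark}

The following is the main theorem of \cite{KPT}, without the two lower bounds on $p$ that are assumed there.

\begin{corollary}\label{cor}
Let $\chi$, $p$ and $r$ be as above, let $\alpha>1$, and put
$$C(r)=\frac{\alpha(4r-2)^{\frac r{r-1}}}{(4r-2)^{\frac{2r-1}{2r-2}}-2(4r-2)^{\frac1{2r-2}}}\cdot\frac{4r^{\frac1{2r}}}{\bigl(1-2^{\frac{2r}{2r-1}-2}\bigr)^{1-\frac1{2r}}}.$$
If $0<N\leq p^{\frac12+\frac1{4r}}$, then $\bigl|\sum_{n\leq N}\chi(n)\bigr|\leq C(r)N^{1-1/r}p^{(r+1)/(4r^2)}$.
\end{corollary}

\begin{proof}
Theorem \ref{main} applies to $S(0,\lfloor N\rfloor)$ when $N\geq1$, so it is enough to check that $c(r)\leq C(r)$. The first denominator equals $(4r-4)(4r-2)^{\frac1{2r-2}}$, and $0<1-2^{\frac{2r}{2r-1}-2}<\frac12$. Also $\zeta(s)<s/(s-1)$ for $s>1$. Hence
$$C(r)>\frac{4r-2}{r-1}\Bigl(2^{2r-1}r(4r-2)^{\frac r{r-1}}\Bigr)^{\frac1{2r}},\qquad c(r)<\frac{4r-2}{r-1}\bigl(144r^2\bigr)^{\frac1{2r}}.$$
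Finally, $2^{2r-1}(4r-2)^{\frac r{r-1}}\geq 144r$: the left side equals $288$ for $r=2$, exceeds $960$ for $r=3$, and exceeds $128\cdot 3r$ for $r\geq 4$.
\end{proof}

We allow $M>0$ because the induction requires it. Shifting $[1,N]$ by $h$ leaves a sum over $(N,N+h]$. In \cite[\S3]{KPT} this sum is bounded by the induction hypothesis, although the theorem and the moment estimate there cover only intervals that start at $1$. Our formulation also supplies this step.

In \S\ref{prelim} we state the Weil estimate and prove our lemma on fractions. Theorem \ref{main} follows in \S\ref{proof}. In \S\ref{further}, which is not needed for the results above, we remove the restrictions on $M$ and $N$ at the cost of a factor $3$.

\section{Preliminary lemmas}\label{prelim}
The first lemma is \cite[Lemma 12.8]{IK}; see also \cite[Lemma 3.1]{KSY}.

\begin{lemma}\label{weil}
For a non-principal character $\chi$ modulo a prime $p$, and integers $r\geq 2$ and $1\leq B<p$, we have
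$$\sum_{x\in\mathbb F_p}\Bigl|\sum_{b=1}^{B}\chi(x+b)\Bigr|^{2r}\leq(2rB)^rp+2rB^{2r}\sqrt p.$$
\end{lemma}

For a function $W\colon\mathbb F_p\to[0,\infty)$, write $\|W\|=\bigl(\sum_x W(x)^{2r}\bigr)^{\frac1{2r}}$. In the expression $W(n/a)$, the quotient is taken in $\mathbb F_p$.

\begin{lemma}\label{fractions}
Let $1\leq A<p$ be an integer, and let $I$ be a set of $N$ consecutive integers such that $2A|n|<p$ for all $n\in I$. Then
$$\sum_{a=1}^{A}\sum_{n\in I}W(n/a)\leq\zeta(2-1/r)\bigl(A(N+A)\bigr)^{1-\frac1{2r}}\|W\|.$$
\end{lemma}

\begin{proof}
Fix $d\leq A$ and consider the pairs $(a,n)$ with $\gcd(a,n)=d$. There are at most $(A/d)(N/d+1)\leq A(N+A)/d^2$ of them. Their ratios are distinct in $\mathbb F_p$. Indeed, $na'\equiv n'a\pmod p$ forces $na'=n'a$, since $|na'-n'a|<p$, and a rational number has only one expression in lowest terms. By H\"older's inequality, these pairs contribute at most $\bigl(A(N+A)/d^2\bigr)^{1-\frac1{2r}}\|W\|$. Now sum over $d$.
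\end{proof}

\begin{remark}
That small reduced fractions stay distinct modulo $p$ is classical. When $I=[1,N]$, Lemma \ref{fractions} is, apart from the constant, dual to the case of \cite[Lemma 2.2]{KPT} used in that paper. Counting primitive lattice points is suggested in \cite[\S4]{KPT} as a way to refine that estimate.
\end{remark}

\section{Log-free Burgess}\label{proof}
We prove Theorem \ref{main} with the usual shifts by $ab$ and induction on $N$, as in \cite[Theorem 12.6]{IK}. The convenient ratio $16$ appears in \cite{KSY}, and a similar size condition on $M$ is used in \cite{Booker, Punch}.

Put $E(N)=c(r)N^{1-1/r}p^{(r+1)/(4r^2)}$, and assume the theorem for all smaller lengths and all admissible starting points. Let
$$B=\bigl\lceil 2rp^{\frac1{2r}}\bigr\rceil\leq\tfrac52rp^{\frac1{2r}},\qquad A=\Bigl\lfloor\frac N{16B}\Bigr\rfloor.$$
The theorem is trivial if $N\leq E(N)$, which covers $N=1$. Otherwise, since $(2\zeta(2))^2>10$, we have $N>c(r)^rp^{\frac{r+1}{4r}}>120rp^{\frac1{2r}}\geq 48B$. As $\lfloor y\rfloor\geq 3y/4$ for $y\geq 3$, this gives
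\begin{equation}\label{sizeA}
\frac{N}{54rp^{\frac1{2r}}}\leq A\leq\frac{N}{32rp^{\frac1{2r}}}.
\end{equation}
The hypothesis $N(M+N)\leq p^{1+\frac1{2r}}$ now shows that $B<N<p$ and $2A(M+N)<p$, so both lemmas apply.

For $1\leq h\leq N/16$ we have $h(M+N+h)\leq N(M+N)$. The induction hypothesis therefore gives
\begin{equation}\label{shift}
|S(M,N)-S(M+h,N)|=|S(M,h)-S(M+N,h)|\leq 2E(N/16)\leq\tfrac12E(N).
\end{equation}
Average over $h=ab$ with $1\leq a\leq A$ and $1\leq b\leq B$. Since $\chi(n+ab)=\chi(a)\chi(n/a+b)$, we obtain
\begin{equation}\label{average}
|S(M,N)|\leq\tfrac12E(N)+\frac1A\sum_{a=1}^{A}\sum_{n=M+1}^{M+N}W(n/a),\qquad W(x)=\frac1B\Bigl|\sum_{b=1}^{B}\chi(x+b)\Bigr|.
\end{equation}
By Lemma \ref{weil} and the choice of $B$, we have $\|W\|^{2r}\leq(2r+1)\sqrt p\leq\frac52r\sqrt p$. By \eqref{sizeA}, we have $(1+A/N)^{2r-1}\leq e^{1/16}<\frac{16}{15}$. Lemma \ref{fractions} and \eqref{sizeA} thus bound the last term of the inequality in \eqref{average} by
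\begin{equation}\label{finish}
\begin{split}
&\zeta(2-1/r)\biggl(\frac{(N+A)^{2r-1}}{A}\biggr)^{\frac1{2r}}\|W\|\\
&\qquad\leq\zeta(2-1/r)\Bigl(\tfrac{16}{15}\cdot54\cdot\tfrac52\,r^2N^{2r-2}p^{\frac{r+1}{2r}}\Bigr)^{\frac1{2r}}=\tfrac12E(N),
\end{split}
\end{equation}
because $\frac{16}{15}\cdot54\cdot\frac52=12^2$. Hence $|S(M,N)|\leq E(N)$, and Theorem \ref{main} is proved. \qed

\section{An extension and potential improvements}\label{further}
A little more work gives \eqref{burgess} without the logarithm for every interval.

\begin{theorem}\label{all}
Let $\chi$, $p$, $r$ and $c(r)$ be as in Theorem \ref{main}. For all integers $M$ and all integers $N\geq1$,
$$|S(M,N)|\leq 3c(r)N^{1-1/r}p^{(r+1)/(4r^2)}.$$
\end{theorem}

\begin{proof}
We repeat the induction with $3E$ in place of $E$ and with $M$ unrestricted. A sum over a full period vanishes, so we may suppose that $N<p$. As before, we may suppose that $N>48B$. Then \eqref{sizeA} and \eqref{finish} remain valid, as neither involves $M$. By the argument for \eqref{shift}, it is enough to bound some average of the sums $S(M+h,N)$, with $1\leq h\leq N/16$, by $\frac32E(N)$.

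Suppose first that $N\leq p^{\frac12+\frac1{4r}}$, so that $2AN<p$. Consider the average over $(a,n)$ in \eqref{average}. Since $N<p$, different pairs with the same ratio in $\mathbb F_p$ have different values of $a$. For each ratio that occurs, mark the pair with the least $a$. There are at most $AN$ marked pairs, and their ratios are distinct. By H\"older's inequality and \eqref{finish}, they contribute at most $\frac12E(N)$. From each unmarked pair, subtract the marked pair with the same ratio. This preserves the ratio, and so maps the unmarked pairs injectively into $[1,A]\times(-N,N)$. By Lemma \ref{fractions} with $I=(-N,N)\cap\mathbb Z$, they contribute at most twice the left side of \eqref{finish}, hence at most $E(N)$.

Suppose instead that $N>p^{\frac12+\frac1{4r}}$, so that $E(N)>c(r)\sqrt p>3.2\sqrt p$. Average over all $1\leq h\leq H$, where $H=\lfloor N/16\rfloor\geq 3N/64$. The sum $\sum_{x\in\mathbb F_p}\chi(x+h)\overline\chi(x+h')$ is $p-1$ if $h=h'$ and $-1$ otherwise. Therefore $\sum_x|\sum_{h\leq H}\chi(x+h)|^2\leq pH$, and the Cauchy--Schwarz inequality gives
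\[
\frac1H\Bigl|\sum_{h=1}^{H}S(M+h,N)\Bigr|\leq\sqrt{Np/H}\leq\sqrt{64p/3}<\tfrac32E(N).\qedhere
\]
\end{proof}

Our constants were chosen to keep the proof short. To lower them, one could average the error $2E(ab)$ in \eqref{shift} rather than take its maximum, use coprimality when counting the pairs in Lemma \ref{fractions}, or replace Lemma \ref{weil} by the sharper estimate in \cite{Trevino}. We have not pursued these refinements, none of which affects the exponents.

\end{document}
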